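# Elimination by forbidden patterns beyond irreducibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cohen, Cooper, Escamocher and Živný classified the *irreducible* patterns whose absence permits variable or value elimination in arc-consistent binary CSPs. We study the problem without irreducibility. First, we extend the classification to patterns of arbitrary size in which every point lies on an incompatibility edge, the value to be deleted excepted. Their four variable rules and three value rules are replaced by two and one strictly stronger rules, respectively. Second, we determine the complexity of the unrestricted problem. Deciding whether a single pattern permits variable elimination, or value elimination, is Π⁰₁-complete, even for patterns with three variables and one incompatibility edge. So no effective classification of all elimination patterns exists.

## 1. Introduction

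### Definitions

We use the framework of [1]. A *pattern* has finitely many variables, each with a finite non-empty domain of *points* (values). Some pairs of points in different variables are joined by a *positive* edge (compatible) or a *negative* edge (incompatible). An *instance* is a pattern in which all such pairs are joined.

A *solution* chooses pairwise compatible points, one per variable. A *support* of a point is a point compatible with it. An instance is *arc consistent* if every point has a support at every other variable. When we describe an instance, unmentioned pairs of variables are unconstrained.

Each forbidden pattern P has a distinguished variable x and a possibly empty set e(P) ⊆ D(x) of *existential* points. For value elimination it also has a distinguished point b ∈ e(P).

A *homomorphism* maps points to points, induces an injection on variables, and preserves x and all signed edges. P *occurs* at a variable x of an instance I with mapping μ: e(P) → D(x) if some homomorphism P → I extends μ. On arc-consistent instances this agrees with the definition in [1].

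Consider all arc-consistent I, variables x and injective μ for which P does not occur.

- P is a **var-elim pattern** if, in all these cases, satisfiability of I − x implies satisfiability of I.
- P is a **val-elim pattern** if, in all these cases, deleting μ(b) preserves satisfiability.

A val-elim pattern with e(P) = {b} must occur in the one-point instance, so it is trivial. For value elimination we therefore assume |e(P)| ≥ 2.

A point is *idle* if it lies on no negative edge. A pattern is *irreducible* if any two points of one variable have oppositely signed edges to some common point, and every non-existential idle point lies on at least two edges.

### Previous results

The main results of [1] are as follows.

- The irreducible var-elim patterns are BTP, ∃subBTP, ∃snake, ∃invsubBTP and their irreducible subpatterns.
- Every irreducible val-elim pattern is a subpattern of ∃2snake, ∃2invsubBTP or ∃2triangle, and these three are val-elim patterns.

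That paper ends by asking for a characterisation of more general elimination rules. Stronger sufficient conditions appear in [2–5], but these are not classifications. The related classification results in [6, 7] also assume irreducibility. To my knowledge, [1] is still the most general classification of elimination patterns.

### New results

Define three patterns on variables x, y, z. The point a is existential, and so is the distinguished point b of R₃.

| | D(x) | D(y) | D(z) | positive edges | negative edges |
|---|---|---|---|---|---|
| R₁ | a, d, d′ | u | c | uc, ud′, cd | ua, ud, cd′ |
| R₂ | a | u, u′ | c, c′ | au′, ac′, uc | au, u′c, u′c′ |
| R₃ | a, b | u, u′ | c, c′, c″ | au′, ac′, uc, bu, bc″, uc″ | au, u′c, u′c′ |

The seven patterns of [1] arise by deleting points:

- BTP = R₁ − a and ∃subBTP = R₁ − d;
- ∃snake = R₂ − c′ and ∃invsubBTP = R₂ − c;
- ∃2snake, ∃2invsubBTP and ∃2triangle are R₃ with D(z) reduced to {c}, {c′} and {c″}, respectively.

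Write P ≤ Q if some homomorphism P → Q maps e(P) injectively into e(Q), preserving b when present.

**Theorem 1.**

(a) Suppose P is irreducible or has no idle point. Then P is a var-elim pattern if and only if P ≤ R₁ or P ≤ R₂.

(b) Suppose P is irreducible or has no idle point other than b. Then P is a val-elim pattern if and only if P ≤ R₃. The pattern R₃ is itself a val-elim pattern.

Our main result settles the complexity of the problem when both hypotheses are dropped.

**Theorem 2.** The set of var-elim patterns and the set of val-elim patterns are both Π⁰₁-complete, that is, many-one equivalent to the complement of the halting problem. This holds even for patterns with three variables and exactly one negative edge, with |e(P)| = 1 for variable elimination and |e(P)| = 2 for value elimination.

Consequently, these sets cannot be described as the patterns lying below a finite, or even recursively enumerable, list under any decidable notion of containment. No computable function of a pattern bounds the size of its smallest counterexample. The characterisation problem posed in [1] has no effective solution for any language of rules that includes the absence of an arbitrary pattern.

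**Credit.** The contribution of Theorem 1 is completeness, and I claim no novelty for soundness. The R₁ rule is a special case of Cooper's ∀∃BTP rule [2, 3]. As I recall, his "crab" rule [2] already combines ∃snake and ∃invsubBTP in the manner of R₂. The test instances in Section 2 are taken or adapted from [1].

Theorem 2 uses the familiar idea of simulating many Datalog rules by one [8]. It is related to the undecidability of conjunctive queries with safe negation over DL-Lite knowledge bases [9]. There a reduction can supply axioms and data. Here only arc consistency is given, so the pattern must build all its own auxiliary structure. Lemma 4 makes this possible.

## 2. Proof of Theorem 1

### Soundness

Let I be arc consistent, let φ solve I − x, and let a ∈ D(x).

*If φ does not extend to x, then R₁ occurs at a.* Let S_y be the non-empty set of supports of φ(y) at x. These sets have empty intersection. Among those omitting a, choose an inclusion-minimal one, S_y. Take d′ ∈ S_y and z with d′ ∉ S_z. By minimality S_z ⊄ S_y, so there is d ∈ S_z ∖ S_y. Put u = φ(y) and c = φ(z).

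*If a is in no solution, then R₂ occurs at a, with u a point of φ.* Put ψ(y) = φ(y) when φ(y) supports a. Otherwise let ψ(y) be any support of a at y. Some ψ(y), ψ(z) are incompatible, and we may assume ψ(y) ≠ φ(y).

- If φ(y) and ψ(z) are compatible, take u = φ(y), u′ = ψ(y) and c = c′ = ψ(z).
- Otherwise ψ(z) ≠ φ(z). Take u = φ(z), u′ = ψ(z), c = φ(y) and c′ = ψ(y).

Thus R₁ and R₂ are var-elim patterns.

Now suppose that deleting b destroys satisfiability, and let a ≠ b. Then a is in no solution, and we can choose φ compatible with b. Extend the occurrence of R₂ above by b and by the point c″ of φ in the variable of c. This is an occurrence of R₃, so R₃ is a val-elim pattern.

Composing homomorphisms gives the "if" directions. For irreducible P, the "only if" directions follow from the results of [1] quoted above. It remains to treat the other patterns.

### Two gadgets

Suppose |D(x)| ≥ 2 and v ∈ D(x).

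- K(v) has four new Boolean variables, with constraints (x = v) ⇒ k₁, k₁ ⇒ k₂, k₂ ⇒ k₃, k₂ ⇒ k₄ and ¬(k₃ ∧ k₄).
- C(v) has three new variables w₁, w₂, w₃ with domain {0,1,2}. Each pair of them takes values in {(0,0), (1,2), (2,1)}, and (x = v) ⇒ (wᵢ ≠ 0).

Both gadgets are arc consistent. Each has a solution with a given value of x exactly when that value is not v. A sum of gadgets shares only x.

### Necessity in (a)

Let P be a var-elim pattern without idle points. It occurs in every unsatisfiable arc-consistent I for which I − x is satisfiable. This holds even for non-injective μ: duplicate the values of x, find an occurrence, and identify the copies again.

The instance of 2-colouring a triangle shows that P has at most three variables.

In K(0) + K(1), with D(x) = {0,1}, any three variables including x span at most two negative edges. These are disjoint and belong to different constraints. Hence, in P:

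1. At most two pairs of variables carry negative edges.
2. No point has negative edges to two different variables.
3. No positive edge joins two points that both lie on negative edges between the same two variables.

Suppose P has two existential points. Mapping both to 0 in this instance shows that their negative edges go to the same variable. Mapping them to 0 and 1 shows the opposite. So |e(P)| ≤ 1.

**Case 1: there is a negative edge between y and z.** By fact 1, we may assume that all negative edges at x go to y. Split D(y) into U, the points with negative edges to x, and U′, those with negative edges to z. By fact 3, positive edges can only join D(x) to U′, D(x) to D(z), or U to D(z).

An occurrence in C(0) + C(1), with D(x) = {0,1}, sends y and z into the same gadget C(v). It sends every point of x to v and every point of U to 0. So a point of z with a positive edge to U goes to 0, whereas one with a positive edge to x does not. No point of z can therefore have both.

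Map D(x) to a, U to u and U′ to u′. Map the points of z having a positive edge to x to c′, and the others to c. This proves P ≤ R₂.

**Case 2: all negative edges meet x.** Split D(x) into A and A′, according to whether the negative edges go to y or to z. (The variable z may be absent.) By fact 3, the map

A ↦ d, A′ ↦ d′, D(y) ↦ u, D(z) ↦ c

is a homomorphism to R₁. This suffices if e(P) is empty.

Otherwise let e(P) = {a₀}, with a₀ ∈ A by symmetry. Take D(x) = {0,1,2,3} and w₁, w₂, w₃ with the same mutual constraints as in C(v), and impose (wᵢ = 0) ⇒ (x = i). This instance is arc consistent and unsatisfiable, but satisfiable without x. Every support of x = 0 supports all values of x.

Mapping a₀ to 0 shows that a₀ has no positive edge, since every point outside D(x) has a negative edge to x. We can therefore send a₀ to a instead of d. Thus P ≤ R₁.

### Necessity in (b)

Let P be a val-elim pattern with no idle point other than b. It occurs in every satisfiable arc-consistent instance all of whose solutions have x = 0. Here b ↦ 0, and the other existential points may be sent to arbitrary non-zero values.

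The Boolean instance x = y, x = z, ¬(y ∧ z) shows that P has at most three variables. It also shows that no positive neighbour of b lies on a negative edge between y and z.

The instance K(1), with D(x) = {0,1}, gives facts 1–3. It also shows that b is idle and that all negative edges at x go to one variable, say y. If there were two existential points besides b, sending them to 1 and 2 in K(1) + K(2), with D(x) = {0,1,2}, would contradict this. So |e(P)| = 2.

The argument of Case 1, using C(1), maps P − b to R₂; this is immediate if z is absent. All positive neighbours of b lie in U. Hence P ≤ R₃. ∎

### The rules are strictly stronger

*Example 1.* Let x, y, z have domain {0,1,2}, with y = z. The supports at x are {0,1} for y ∈ {0,1}, {1,2} for y = 2, {0,2} for z ∈ {0,1}, and {1} for z = 2. Then R₁ does not occur at x = 0, because the support sets of y = 2 and z = 2 are nested. However, BTP occurs, and ∃subBTP and R₂ occur at every value of x. So none of the four variable rules of [1] applies to x.

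*Example 2.* Let D(x) = {0,1}, and join three pieces at x:

- Boolean y₁, z₁, with x = y₁, x = z₁ and y₁ = z₁;
- y₂ ∈ {0,1,2} and z₂ ∈ {0,1}, with (x = 0) ⇒ (y₂ ≠ 0) and (z₂ = 1) ⇒ (y₂ = 2);
- K(1).

At 0, ∃snake occurs only in the first piece and ∃invsubBTP only in the second. So R₂ is absent at 0. Both smaller patterns occur at 1 in K(1). A solution of I − x with y₁ = 1 does not extend, so BTP and ∃subBTP do not apply either. Thus R₂ eliminates x, while none of the four rules does. Likewise, for (a,b) = (0,1), R₃ is absent but all three value patterns of [1] occur.

## 3. From patterns to digraph rules

We now turn to Theorem 2. Digraphs may have loops. They are rooted, and homomorphisms preserve roots. A digraph is *smooth* if every vertex has an in-neighbour and an out-neighbour.

A *rule* is a finite weakly connected digraph B with root o and two marked vertices p, q, with no arc p → q. A digraph G *obeys* B if every homomorphism h: B → G satisfies h(p) → h(q).

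A *model* of B is a finite smooth digraph G, with no loop at its root, such that both G and its reverse obey B.

Define a pattern P_B on x, y, z as follows.

- For each vertex v of B, take points x_v, y_v, z_v and positive edges x_v y_v and x_v z_v.
- For each arc v → w, add the positive edge y_v z_w.
- Add the single negative edge y_p z_q, and put e(P_B) = {x_o}.

Let P′_B be P_B with an additional isolated distinguished point b ∈ D(x).

**Lemma 3.** The following are equivalent: B has no model; P_B is a var-elim pattern; P′_B is a val-elim pattern.

*Proof.* Suppose one of the patterns fails. Then there is an arc-consistent instance with a value a ∈ D(x) that lies in no solution and at which P_B does not occur. Choose a support of a at every other variable. Two of these, say η₀ ∈ D(y) and ζ₀ ∈ D(z), are incompatible.

Let the vertices of G be the triples (ξ,η,ζ) ∈ D(x) × D(y) × D(z) in which η and ζ both support ξ. Put (ξ,η,ζ) → (ξ′,η′,ζ′) when η and ζ′ are compatible.

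By arc consistency, every point of y or z belongs to such a triple, and G is smooth. The root (a,η₀,ζ₀) has no loop. A violation of B in G would give an occurrence of P_B on (x,y,z). A violation in the reverse would give one on (x,z,y). So G is a model.

Conversely, let G be a model with vertex set V and root 0. Since B is connected, we may add a disjoint directed 2-cycle and so assume |V| ≥ 3. Take variables x, y, z, w, w′ with domain V and the constraints

- x = y, x = z, x = w and x = w′;
- y → z in G;
- either w = w′ = 0, or w and w′ are distinct and both non-zero.

This instance is arc consistent and unsatisfiable, but satisfiable without x.

Suppose P_B occurs with x_o ↦ 0. Its negative edge must lie on {y,z} or {w,w′}. The equalities force x_v, y_v and z_v to take a common value h(v). On {y,z}, the map h violates B in G or its reverse. On {w,w′}, connectedness gives h ≡ 0, so the negative edge is not preserved. Both cases are impossible. Hence P_B is not a var-elim pattern.

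Now add a new value * to all five domains. In each of the six constraints, let * be compatible only with *. The only solution is constantly *, and P_B still does not occur at 0. So P′_B is not a val-elim pattern. ∎

## 4. Defining arbitrary finite tables

Let L be the digraph on ℤ with root 0 and arcs i → i+1. Let H be L together with all arcs −1 → j and −j → 1 for j ≥ 0.

Write Out and In for out- and in-neighbourhoods. For N ≥ 5, a digraph on {−N,…,N} with root 0 is *N-admissible* if:

- Out(i) = {i+1} and In(−i) = {−i−1} for 0 ≤ i < N;
- Out(−1) = {0,…,N} and In(1) = {−N,…,0};
- Out(−i) = {−i+1, 1} and In(i) = {i−1, −1} for i = 2, 3, 4.

**Lemma 4.** Given a finite set T ⊆ ℤ^ℓ and a tuple τ ∈ T, one can compute a finite weakly connected rooted digraph Γ with ℓ output vertices such that:

(a) some homomorphism Γ → L has output τ;

(b) every tuple of T is the output of a homomorphism Γ → H;

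(c) if G is N-admissible and N exceeds the absolute values of all entries of T, then every homomorphism Γ → G has output in T.

*Proof.* The notation u ⇝ₙ v means that we add a directed path of n arcs with new interior vertices. Throughout, G is as in (c).

Reversing all arcs and negating all integers preserves L, H and admissibility. So every construction has a *mirror image*.

**Step 1: switches.** Attach paths o⁻ ⇝₂ o ⇝₂ o⁺ to the root o. In G their ends must map to −2 and 2. A *switch* consists of new vertices X, Y, v, v′ with

o⁻ → X, Y → o⁺, X ⇝₃ v, Y → v, v′ ⇝₃ Y, v′ → X.

In G we have X, Y ∈ {−1,1}. If X = 1, then v = 4, so Y ≠ 1. If Y = −1, then v′ = −4, so X ≠ −1. There are therefore two possible states:

*off*: (X,Y) = (−1,1); *on*: (X,Y) = (1,−1).

The off state is realised in L, with (v,v′) = (2,−2). The on state is realised in H, with (v,v′) = (4,−4). Mirroring exchanges X and Y and preserves the states.

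**Step 2: clamps.** Let ε be a state, h ∈ ℤ and S ⊆ ℤ. A *clamp of type* ε(h,S) is a digraph attached to a switch, with an output vertex t, such that:

- (C1) with the switch off, it maps to L with t = h;
- (C2) in state ε, it maps to H with t any prescribed element of S;
- (C3) in the other state, it maps to H with t any prescribed integer;
- (C4) in state ε, every homomorphism to G has t ∈ S.

We call h its *height*, and write ε(h,k) for ε(h,{k}). There are three basic clamps, each using new vertices.

| Construction | Type | Values forced in state ε |
|---|---|---|
| t → w → v ← Y | off(0, ℤ≤0) | Y = 1, v = 2, w = ±1 |
| t → v ← X | on(−1, {−1,1}) | X = 1, v = 2 |
| t → v, X ⇝₂ v | on(0, {−1,2}) | X = 1, v = 3 |

Condition (C1) is immediate. The last column gives (C4), and also (C2) on taking w = 1. For (C3), the switch vertex used has value −1. Send the out-neighbour of t to max(t+1,1), put v = w+1 in the first row, and use the arcs of H leaving −1.

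Mirroring gives clamps off(0, ℤ≥0) and on(1, {−1,1}).

We combine clamps as follows. Take an unrooted digraph F with an arc-preserving map to L, called its height. Attach ε-clamps of the corresponding heights, all on one switch, to some of its vertices. Every vertex of F then satisfies (C1) and (C3), by using the height map and its translates. So only (C2) and (C4) need checking.

In particular, attaching a forward path of length n turns ε(h,k) into ε(h+n,k+n) when k ≥ 0. A backward path turns it into ε(h−n,k−n) when k ≤ 0. All values forced in this way below lie within the range of G.

The two off-clamps on one vertex give off(0,0). Hence we have **off(k,k) for every entry k of T**.

**Step 3: on-clamps of every height.** Take a path w → t → w′, with on(−1,{−1,1}) at w and on(1,{−1,1}) at w′. In the on state these force t ≥ 0 and t ≤ 0. So the values are −1, 0, 1, and these are attained in H. Using w as output gives on(−1,−1).

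Next take an arc t → w′, with on(0,{−1,2}) at t and on(1,{−1,1}) at w′. This forces t ≤ 0, hence t = −1, and the arc −1 → 1 attains it. So we have on(0,−1).

Suppose we have on(h,−1) and on(h+1,−1). For i = 0, 1, 2, backward paths give two vertices of height h−i that are clamped to −1−i and −2−i. Give them a common out-neighbour. In both G and H,

Out(−1−i) ∩ Out(−2−i) = {1}.

We obtain on(g,1) for g = h−1, h, h+1.

By the mirror argument, on(g,1) and on(g+1,1) give clamps to −1 at heights g, g+1, g+2. Thus clamps to −1 at heights h and h+1 give such clamps at heights h−1,…,h+2.

Starting from h = −1, induction gives on(h,−1) and on(h,1) for all h. The middle vertex of a two-arc path from on(h−1,−1) to on(h+1,1) gives on(h,0). Attaching paths now gives **on(h,k) for every h and every entry k of T**.

**Step 4: disjunction.** Given switches S, S′, S″, attach three clamps to one new vertex t:

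off(0, ℤ≤0) on S, off(0, ℤ≥0) on S′, on(0, {−1,2}) on S″.

In G this enforces: *if S″ is on, then S or S′ is on*. Every combination satisfying this implication is realised in H. Take t = 0 if S″ is off. Otherwise take t = 2 if S is on, or t = −1 if S′ is on. The all-off combination is realised in L.

**Step 5: the table.** Write T = {τ, τ¹,…,τʳ} with r ≥ 1, repeating τ if necessary. Take switches S₁,…,S_r and Z₁,…,Z_r, where Z₁ = S₁. For j ≥ 2, use Step 4 to enforce that if Z_j is on, then Z_{j−1} or S_j is on.

To the i-th output vertex attach off(τᵢ,τᵢ) on Z_r. For each j, also attach on(τᵢ,τʲᵢ) on S_j.

Turning all switches off proves (a). Turning on exactly S_j, Z_j,…,Z_r realises τʲ in H, which proves (b). In G, if Z_r is off, the output is τ. Otherwise some S_j is on, and the output is τʲ. This proves (c). ∎

## 5. One rule simulates a machine

We use deterministic two-counter machines. A transition either increments a counter, decrements a positive counter, or checks that a counter is zero. The machine starts with both counters zero. It has two halting states, *accept* and *reject*, and empties its counters before halting. Such machines effectively simulate Turing machines on empty input [10].

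**Proposition 5.** From such a machine one can compute a rule B that has no model if the machine accepts, and has a model if it rejects.

The computation will be stored in arcs −i → j with i, j ≥ 1, viewed as a symmetric relation i ∼ j.

### 5.1 Instructions

Number the states 0,…,s−1, with s ≥ 3. Put

m = 6s, W = {n : n ≥ 2m}, c(r) = 5 + (r mod m).

The *labels* c(r) lie outside W ∪ {1,2,3,4}.

A *code* of the configuration with state σ and counters k₁, k₂ is any pair

((k₁+2)m + r₁, (k₂+2)m + r₂)

with 1 ≤ r₁ ≤ s, 3s+1 ≤ r₂ ≤ 4s and r₁ + r₂ ≡ σ (mod s).

Even as an unordered pair, a code determines its configuration. The difference of its members, in either order, has residue modulo m strictly between 2s and 4s.

Given a symmetric relation ∼ on positive integers, we use two kinds of *test*. A number n passes {k}, where k ≥ 1, if n = k. It passes ⟨r⟩ if n ≥ 2 and c(r) ∼ n.

An *instruction* is a sextuple of tests (F₀,…,F₅). It asserts:

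> If n₀ ∼ n₁ ∼ ⋯ ∼ n₅ and each nᵢ passes Fᵢ, then n₀ ∼ n₅ + 1.

We use the following finite list.

**(I1) Initial facts.** Take ({i},{1},{1},{1},{1},{j−1}) for three pairs (i,j): the pair (c(0),2m), the pair (2m,2m), and one code of the initial configuration.

**(I2) Labels.** Take ({c(r+1)},{1},{1},{1},{1},⟨r⟩) for each residue r modulo m.

**(I3) Nearby pairs.** Take (⟨r⟩,⟨r+d⟩,⟨r⟩,⟨r+d⟩,⟨r⟩,⟨r+d⟩) for each residue r and each −1 ≤ d < 2s.

**(I4) Transitions.** Consider a transition from σ to σ′ that changes its counter by δ ∈ {−1,0,1}. For each residue pair of a code with state σ, let ρ₁ be the residue belonging to that counter, and ρ₀ the other residue.

Let ρ′₁ lie in the same interval as ρ₁, namely [1,s] or [3s+1,4s], and satisfy ρ₀ + ρ′₁ ≡ σ′ (mod s). Put Δ = δm + ρ′₁ − ρ₁. Since |Δ−1| ≤ 7s, we can write

Δ − 1 = d₁ + d₂ + d₃ + d₄,

where |dᵢ| ≤ 2s and the dᵢ are all non-negative or all non-positive. Take the instruction

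(⟨ρ₀⟩, F, ⟨ρ₁+d₁⟩, ⟨ρ₁+d₁+d₂⟩, ⟨ρ₁+d₁+d₂+d₃⟩, ⟨ρ₁+Δ−1⟩).

Here F = {2m+ρ₁} for a zero check, and F = ⟨ρ₁⟩ otherwise.

### 5.2 The rule

We define a table T with fourteen coordinates α₀, β₀,…,α₅, β₅, γ, γ′. It has three kinds of tuple.

- **The default tuple τ.** It has (αᵢ,βᵢ) = (−1,−3) for odd i and (0,2) for even i, and (γ,γ′) = (0,1).
- **One tuple for each instruction.** For odd i, put (αᵢ,βᵢ) = (k−1,k−3) if Fᵢ = {k}, and (−c(r),−1) if Fᵢ = ⟨r⟩. For even i, use the negatives of these pairs. Put (γ,γ′) = (0,1).
- **One final tuple for each code (n,n′) of the accepting configuration.** Let (ζ₀,…,ζ₅) = (0,1,0,1,−2,−1). Put (αᵢ,βᵢ) = (ζᵢ−1,ζᵢ−3) for odd i and (ζᵢ+1,ζᵢ+3) for even i. Put (γ,γ′) = (−n,n′).

Take Γ from Lemma 4, and name its outputs after these coordinates. Form B by adding vertices v₀,…,v₅, q and:

- the arcs v₀ → v₁ ← v₂ → v₃ ← v₄ → v₅ → q;
- αᵢ → vᵢ and βᵢ ⇝₃ vᵢ for odd i;
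- vᵢ → αᵢ and vᵢ ⇝₃ βᵢ for even i;
- the arc γ → γ′.

Put p = v₀. Then B is weakly connected and has no arc p → q, so it is a rule.

### 5.3 If the machine accepts, there is no model

Suppose a model exists. By smoothness it has a two-way infinite directed walk (wᵢ) with w₀ the root. Define a digraph E on ℤ by

i → j in E ⇔ wᵢ → w_j and w_{−j} → w_{−i} in the model.

Then E contains L, has no loop at 0, and is its own mirror image. It obeys B, because both the model and its reverse do.

**E contains H.** Suppose −1 → j in E, with j ≥ 0. This holds for j = 0. Map Γ into L with output τ, and put

v₀ = v₂ = v₄ = −1, v₁ = v₃ = 0, v₅ = j, q = j+1.

Send the path from β₅ to v₅ along −3, −2, −1, j, and the other added paths along L. This is a homomorphism B → E, so −1 → j+1. Induction and mirror symmetry give H ⊆ E.

**All instructions hold.** For i, j ≥ 1, write i ∼ j if −i → j in E. This relation is symmetric, and 1 ∼ n for all n.

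Suppose n₀,…,n₅ satisfy the premise of an instruction. By Lemma 4(b), map Γ into H with that instruction's tuple as output. Put vᵢ = nᵢ for odd i, vᵢ = −nᵢ for even i, and q = n₅+1.

For a singleton test, the attached arc and path map along L. For a test ⟨r⟩ at odd i, use the arc −c(r) → nᵢ and the walk −1, nᵢ−2, nᵢ−1, nᵢ. At even i use their mirror images. We obtain a homomorphism B → E, so n₀ ∼ n₅+1.

**The run is recorded.** By (I1) and (I2), c(n) ∼ n for every n ∈ W. So each n ∈ W passes ⟨n⟩.

Apply (I3) to a walk going back and forth along one pair. From n ∼ n it gives, successively, n ∼ n+1,…,n ∼ n+2s. With d = −1, it turns n+1 ∼ n into n+1 ∼ n+1. Starting from 2m ∼ 2m, we conclude that any two elements of W at distance at most 2s are related.

Now suppose n₀ ∼ n₁ is a code of a non-halting configuration, ordered so that n₁ belongs to the counter used by the next transition. Then n₀ and n₁+Δ form a code of the next configuration.

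Since ρ′₁ ≥ 1, we have n₁+Δ−1 ∈ W. The monotone walk from n₁ with steps d₁,…,d₄ therefore stays in W, and its consecutive terms are related. Instruction (I4) gives n₀ ∼ n₁+Δ.

By induction from (I1), some code (n,n′) of the accepting configuration satisfies n ∼ n′.

**The contradiction.** Map Γ into H with the corresponding final tuple as output. The arc γ → γ′ is present in E. Put vᵢ = ζᵢ and q = 0. The attached arcs and paths map along L, and

0 → 1 ← 0 → 1 ← −2 → −1 → 0

lies in H. Since E obeys B, it has a loop at 0. This is a contradiction.

### 5.4 If the machine rejects, there is a model

The run is finite. Choose K so large that all members of codes of its configurations, and the absolute values of all entries of T, are less than (K−2)m. Put N = (K+1)m − 1 and W_N = W ∩ [1,N]. Define

f(n) = n+1 for 0 ≤ n < N, f(N) = Km.

Thus f always adds 1 modulo m.

Let ∼ be the symmetric relation on [1,N] consisting of:

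- all pairs (1,n);
- the pairs (c(n),n) for n ∈ W_N;
- the pairs (n,fᵈ(n)) for n ∈ W_N and 0 ≤ d ≤ 2s;
- all codes of all configurations in the run.

The numbers passing ⟨r⟩ are exactly the elements of W_N congruent to r modulo m. Comparing differences modulo m = 6s gives:

> (∗) If n, n′ ∈ W_N, n ∼ n′ and n′ − n ≡ d (mod m) with 0 ≤ d ≤ 2s, then n′ = fᵈ(n).

**Every instruction holds, with f(n₅) in place of n₅+1.** This is immediate for (I1) and (I2).

For (I3) with d ≥ 0, statement (∗) gives

fᵈ(n₀) = n₁ = fᵈ(n₂) = n₃ = fᵈ(n₄) = n₅.

So f(n₅) = fᵈ⁺¹(n₀), which is related to n₀ because d+1 ≤ 2s. For d = −1 it gives

n₀ = f(n₁) = n₂ = f(n₃) = n₄ = f(n₅),

and n₀ ∼ n₀.

For (I4), the residues of n₀ and n₁ show that they form a code of a configuration in the run with state σ. In particular n₁ < (K−2)m. By (∗), nᵢ₊₁ = nᵢ + dᵢ for i = 1,…,4. No wrap-around is involved: these numbers stay below Km, whereas iterating f from N only gives numbers at least Km.

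Hence n₅ = n₁+Δ−1. If the relevant counter has value k, then

n₅ = (k+δ+2)m + ρ′₁ − 1.

As n₅ ∈ W, we have k+δ ≥ 0. For a zero check, the singleton test forces k = 0. So the transition is enabled. By determinism, n₀ and f(n₅) = n₁+Δ form a code of the next configuration of the run, and are therefore related.

**The model.** Let G have vertices −N,…,N, root 0, and arcs

n → f(n) and −f(n) → −n for 0 ≤ n ≤ N; −i → j whenever i ∼ j.

It is smooth and has no loop at 0. It is N-admissible, since 1 is related to everything and each of 2, 3, 4 is related only to 1. Negation is a root-preserving isomorphism to its reverse. So it suffices to show that G obeys B.

Take a homomorphism B → G. By Lemma 4(c), its output lies in T.

- *The output is τ.* Then v₀ → 0 forces p = −1, and −1 → v₅ forces v₅ ≥ 0. Hence q = f(v₅) ≥ 1, and p → q.
- *The output is an instruction tuple.* Consider odd i. If Fᵢ = {k}, the arc k−1 → vᵢ forces vᵢ = k. If Fᵢ = ⟨r⟩, the three-arc walk from −1 forces vᵢ ≥ 2, and then −c(r) → vᵢ gives c(r) ∼ vᵢ. The mirror statements hold for even i. Thus vᵢ = nᵢ for odd i and vᵢ = −nᵢ for even i, where nᵢ ≥ 1 passes Fᵢ. The arcs between the vᵢ give n₀ ∼ ⋯ ∼ n₅. So n₀ ∼ f(n₅), which is the arc p → q.
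- *The output is a final tuple.* The arc γ → γ′ would make a code of the accepting configuration a related pair. This is impossible, because the run rejects.

So G is a model, and Proposition 5 is proved. ∎

## 6. Proof of Theorem 2

Failure of an elimination pattern is witnessed by a finite instance and a value mapping, which can be checked exhaustively. Both sets therefore belong to Π⁰₁.

For a Turing machine A, let B_A be the rule that Proposition 5 assigns to its two-counter simulation. Given a Turing machine M, Kleene's recursion theorem effectively supplies a machine A that does the following. It computes its own rule B_A. It then runs M on empty input in parallel with an exhaustive search for a model of B_A. If M halts first, A rejects. If a model is found first, A accepts.

A cannot accept, since by Proposition 5 the rule B_A would then have no model. If M halts, A therefore rejects, and B_A has a model. If M does not halt, B_A has no model, since otherwise A would find one and accept.

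Thus M fails to halt exactly when B_A has no model. By Lemma 3, with B = B_A, this is equivalent to P_B being a var-elim pattern, and also to P′_B being a val-elim pattern. Both patterns have three variables and one negative edge. They have one and two existential points, respectively. ∎

**Scope.** The counterexamples in Lemma 3 have five variables, so Theorem 2 remains true when instances are restricted to five variables. The theorem concerns recognising sound patterns; the patterns P_B are not proposed as more powerful rules. Two questions are not settled here. One is whether the problem is decidable when e(P) is empty. The other is whether finitely many sound patterns can perform every elimination that some sound pattern performs.

## References

1. D. A. Cohen, M. C. Cooper, G. Escamocher, S. Živný. Variable and value elimination in binary constraint satisfaction via forbidden patterns. *J. Comput. Syst. Sci.* 81 (2015), 1127–1143. arXiv:1502.03796.
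2. M. C. Cooper. Beyond consistency and substitutability. *Proc. CP 2014*.
3. M. C. Cooper, A. El Mouelhi, C. Terrioux. Variable elimination in binary CSPs. *J. Artif. Intell. Res.* 66 (2019), 589–624.
4. M. C. Cooper. Strengthening neighbourhood substitution. arXiv:2007.06282, 2020.
5. W. Naanaa. New schemes for simplifying binary constraint satisfaction problems. *Discrete Math. Theor. Comput. Sci.* 22:1 (2020), #10.
6. M. C. Cooper, S. Živný. The power of arc consistency for CSPs defined by partially-ordered forbidden patterns. *Log. Methods Comput. Sci.* 13(4:26) (2017).
7. C. Carbonnel, D. A. Cohen, M. C. Cooper, S. Živný. On singleton arc consistency for CSPs defined by monotone patterns. *Proc. STACS 2018*. arXiv:1704.06215.
8. G. Gottlob, C. Papadimitriou. On the complexity of single-rule datalog queries. *Inf. Comput.* 183 (2003), 104–122.
9. J. Marcinkowski, P. Ostropolski-Nalewaja. Someone slept in my bed! On the entailment problem for conjunctive queries with safe negation over DL-Lite_core knowledge bases. arXiv:2607.05336, 2026.
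10. M. Minsky. *Computation: Finite and Infinite Machines*. Prentice-Hall, 1967.
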